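\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Aff}{\mathrm{Aff}(\CC)}

\title{Singularities of foliations that occur on no compact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

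\begin{document}
\maketitle

\begin{abstract}
We write down germs of codimension one holomorphic foliations on $(\CC^n,0)$, for every $n\geq 3$, which are not topologically equivalent to any germ of a foliation on a compact complex manifold. In particular they are not topologically algebraic, although they are polynomial in all variables but one and have a Liouvillian first integral. The obstruction is a relation that compactness imposes on the holonomy along the singular set. One of these foliations has a curve of persistent singularities lying outside its Kupka scheme, so the unfoldings ideal and the Kupka ideal of an integrable $1$-form need not have the same radical.
\end{abstract}

\section*{Introduction}

\subsection*{Motivation and overview of the problem}

Singularities of foliations on projective varieties are usually studied with local tools. The model is the theorem of Kupka \cite{kupka}: near a point where $\omega=0$ and $d\omega\neq0$, the foliation defined by an integrable $1$-form $\omega$ is the pull-back of a plane foliation by a submersion. Massri, Molinuevo and Quallbrunn \cite{mmq1,mmq2} attach to $\omega$ three ideals $\JJ\subseteq\II\subseteq\KK$. They define the singular scheme, the scheme of \emph{persistent} singularities (those that no first order unfolding removes) and the Kupka scheme. These authors prove by a local argument that $\sqrt{\II}=\sqrt{\KK}$ when $\JJ$ is radical, and deduce the existence of Kupka points.

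Two questions remain. Is the equality $\sqrt{\II}=\sqrt{\KK}$ a local fact, valid for all integrable forms? More basically, does the local theory describe the same singularities as the global one, at least up to homeomorphism?

For analytic sets and functions the second question has a positive answer. Whitney \cite{whitney} used the cross ratios of planes through a line to produce a surface germ which is not analytically algebraic. Nevertheless every analytic set germ is homeomorphic to an algebraic one, by Mostowski \cite{mostowski}, and every function germ is topologically equivalent to a polynomial, by Bilski, Parusi\'nski and Rond \cite{bpr}. For foliations, Genzmer and Teyssier \cite{gt} proved that some plane germs are not analytically equivalent to algebraic ones, and Ram\'irez \cite{ramirez} gave an explicit example. Those results rest on the infinite dimensionality of the moduli of plane germs.

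We describe an obstruction of another nature, which first appears in dimension three. It is topological, it excludes all compact complex manifolds, and it applies to explicit unfoldings of \emph{polynomial} plane foliations.

\subsection*{Main results}

Fix $0<s<1$, let $\alpha(z)={}_2F_1(s,1-s;1;z)$ be the Gauss hypergeometric series, and put
\[
 \ell_1=x,\quad \ell_2=x-zy,\quad \ell_3=x-y,\quad \ell_4=y,\qquad f=\ell_1\ell_2\ell_3\ell_4 .
\]
With $(\mu_1,\mu_2,\mu_3,\mu_4)=(1-s,s,1-s,s)$, the form
\begin{multline}\label{omega}
 \omega_s=f\sum_{i=1}^4\mu_i\frac{d\ell_i}{\ell_i}\\
 +\ell_1\ell_2\ell_3\Big[\big(s\alpha\,\ell_2+z(1-z)\alpha' y\big)(y\,dx-x\,dy)+\alpha'\,xy(x-y)\,dz\Big]
\end{multline}
is integrable. For any $n\geq3$ we denote by $\FF_s$ the foliation that it defines on $(\CC^n,0)$, where $x,y,z$ are the first three coordinates. We call $s$ \emph{admissible} if $s=1/2$ or if $e^{2\pi i s}$ is transcendental. Only countably many values are excluded. Our main result is Theorem \ref{teoMain}:

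\begin{theorem*}
Let $n\geq3$ and let $s$ be admissible. The germ $\FF_s$ on $(\CC^n,0)$ is not topologically equivalent to any germ of a codimension one foliation on a compact complex manifold. In particular it is not topologically equivalent to an algebraic foliation.
\end{theorem*}

The same family answers the first question, see Theorem \ref{teoIK}:

\begin{theorem*}
At every point $(0,0,z_0)$ with $z_0\neq0$ small, the form $\omega_{1/2}$ has $\II=(x,y)$ and $\KK=(1)$.
\end{theorem*}

Here $\JJ$ has three generators. This is the least possible, since $\II=\KK$ wherever the singular scheme is a complete intersection of codimension two (Proposition \ref{propCI}).

The global input is Proposition \ref{propRelation}. On a compact manifold, a moving cross ratio along a component of the singular set forces a relation in the holonomy group of the exceptional divisor. As a by-product, Kupka's theorem extends on compact manifolds to singularities of multiplicity three with free holonomy (Corollary \ref{coroKupka}).

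Several ingredients have precedents. Along the $z$-axis, away from the origin, our forms are equisingular unfoldings in the sense of Mattei \cite{mattei}. The principle that an algebraic isomonodromic deformation restricts the action of braids is familiar for linear equations, see Dubrovin and Mazzocco \cite{dm} and, for affine monodromy, Cousin and Moussard \cite{cm}. The topological invariance of separatrices is used in \cite{cls}, and loops in leaves are compared with loops in the complement of the separatrices in \cite{mm}.

We do not decide whether $\sqrt\II=\sqrt\KK$ holds on projective varieties. Our counterexample is analytic, and Remark \ref{remFinal} explains why it cannot be made projective.

\section{Kupka and persistent singularities}

In this section we recall the three ideals of \cite{mmq2} and give a formula for $\II$.

A codimension one foliation $\FF$ on a complex manifold is given locally by a holomorphic $1$-form $\omega$ with $\omega\wedge d\omega=0$, whose zero set $\Sing(\FF)$ has codimension at least two. Leaves are taken in the complement of $\Sing(\FF)$. We write $\OO$ for the ring of germs of holomorphic functions at the point under study.

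\begin{definition}
Let $\JJ\subseteq\OO$ be the ideal generated by the coefficients of $\omega$. The \emph{ideal of persistent singularities}, or unfoldings ideal, and the \emph{Kupka ideal} are
\[
 \II=\{h\in\OO:\ h\,d\omega\in\omega\wedge\Omega^1\},\qquad
 \KK=\{h\in\OO:\ h\,d\omega\in\JJ\cdot\Omega^2\}.
\]
\end{definition}

\begin{lemma}\label{lemI}
Write $\omega=A\,dx+B\,dy+\sum C_i\,dz_i$ and suppose that $A$ and $B$ are coprime. Then $\II=\big((A,B):B_x-A_y\big)$.
\end{lemma}

\begin{proof}
Comparing coefficients of $dx\wedge dy$ gives the inclusion $\subseteq$. Conversely, let $h(B_x-A_y)\in(A,B)$. Then there is a $1$-form $\xi$ such that $\varphi=h\,d\omega-\omega\wedge\xi$ has no term in $dx\wedge dy$. Write
\[
 \varphi=\sum dz_i\wedge\psi_i+\sum\varphi_{ij}\,dz_i\wedge dz_j,\qquad \psi_i\in\OO\,dx+\OO\,dy .
\]
Since $\omega\wedge\varphi=0$, we have $\psi_i\wedge(A\,dx+B\,dy)=0$, so $\psi_i=e_i(A\,dx+B\,dy)$ with $e_i\in\OO$. The form $\varphi-\sum e_i\,dz_i\wedge\omega$ involves only the $dz_i\wedge dz_j$, and its product with $\omega$ is zero. Hence it vanishes, and $h\in\II$.
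\end{proof}

\begin{proposition}\label{propCI}
At a singular point where $\JJ$ is generated by two elements, $\II=\KK$.
\end{proposition}

\begin{proof}
By Nakayama's lemma we may order the coordinates so that $\JJ=(A,B)$. Then $A,B$ are coprime, and $\II\subseteq\KK\subseteq(\JJ:B_x-A_y)=\II$.
\end{proof}

\section{A family of hypergeometric foliations}

In this section we check that $\omega_s$ is integrable, and we compute its separatrices and the monodromy of its first integral. We work in a polydisc $U\subset\CC^n$ of small radius $\varepsilon$, and set
\[
 S_i=\{\ell_i=0\},\quad S=S_1\cup\dots\cup S_4,\quad Z=\{x=y=0\},\quad Y=\{x=z=0\}.
\]
Thus $S_1\cap S_2=Z\cup Y$, while $S_i\cap S_j=Z$ for every other pair.

Let $u=x/y$ and consider
\[
 \phi=u^{1-s}(u-z)^s(u-1)^{1-s},\qquad \Phi=\prod\ell_i^{\mu_i}=y^2\phi,
\]
\[
 p=s\alpha\,(u-z)+z(1-z)\alpha',\qquad q=\alpha'\,u(u-1),\qquad \Theta=\frac{p\,du+q\,dz}{\phi}.
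\]
Then \eqref{omega} reads
\begin{equation}\label{omega2}
 \omega_s=f\Big(\frac{d\Phi}{\Phi}+y^2(p\,du+q\,dz)\Big)=f\,\Phi\,\Big(\frac{d\Phi}{\Phi^2}+\Theta\Big).
\end{equation}

\begin{proposition}\label{propBasic}
The following hold.
\begin{enumerate}
\item[i)] The form $\Theta$ is closed. Hence $\omega_s$ is integrable, and $W=-\Phi^{-1}+\int\Theta$ is a multivalued first integral on $U\setminus S$.
\item[ii)] The hypersurfaces $S_i$ are invariant, and $\Sing(\FF_s)=Z\cup Y$.
\item[iii)] Fix all coordinates except $x,y$, with $z\neq0$. The only separatrices at $x=y=0$ of the resulting plane foliation are the four lines $\ell_i=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The equation $d\Theta=0$ means
\[
 p_z+\frac{s\,p}{u-z}=q_u-q\Big(\frac{1-s}{u}+\frac{s}{u-z}+\frac{1-s}{u-1}\Big).
\]
By the hypergeometric equation $(z(1-z)\alpha')'=s(1-s)\alpha$, both sides are equal to
\[
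 s\alpha'\Big(u-z+\frac{z(1-z)}{u-z}\Big).
\]
This proves i).

The contraction of $\omega_s$ with $x\partial_x+y\partial_y$ is $2f$, so the singular set lies in $S$. At points of $S_i$, $i\leq3$, we have $\omega_s=\mu_i(f/\ell_i)\,d\ell_i$. At points of $S_4$ we have $\omega_s=sx^3(1-\alpha x^2)\,dy$. This proves ii).

The initial part of the plane foliation is $f\sum\mu_i\,d\ell_i/\ell_i$, with $\sum\mu_i=2$. After one blow-up the exceptional line is invariant and carries exactly four singular points, with eigenvalue ratios $-\mu_i/2<0$. Each of them has exactly two separatrices, namely the exceptional line and the strict transform of $\ell_i=0$. This proves iii).
\end{proof}

Analytic continuation changes $W$ by affine maps. This gives a representation
\[
 \rho:\pi_1(U\setminus S)\longrightarrow\Aff .
\]
Since $W$ is locally constant on leaves,
\begin{equation}\label{fixed}
 \text{if $\gamma$ is a loop in a leaf of $\FF_s|_{U\setminus S}$, then $\rho(\gamma)$ has a fixed point in $\CC$.}
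\end{equation}

A \emph{meridian} of a hypersurface is an element of the fundamental group of the complement which is freely homotopic to the boundary of a small transverse disc, with either orientation. Recall that in $\Aff$ the centralizer of any element other than the identity is abelian.

\begin{proposition}\label{propMono}
Let $s$ be admissible, and let $a,b,c,d\in\Aff$ be the images by $\rho$ of meridians of $S_1,S_3,S_2,S_4$, in this order. Then $a$ and $b$ do not commute. If moreover $abcd=1$, then $[a,b]$ and $[(ab)^N,c]$, for all $N\geq1$, are nontrivial translations.
\end{proposition}

\begin{proof}
The representation $\rho$ is the pull-back of the monodromy of $\int\Theta$ on
\[
 M=\{(u,z)\in\CC^2:\ |z|<\varepsilon,\ u\neq0,z,1\}.
\]
The space $M\setminus\{z=0\}$ is a bundle over the punctured disc, and its section $u=-1$ extends over $z=0$. So $\pi_1(M)$ is generated by the loops of one fibre.

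Take $0<z<\varepsilon$ real. Consider the usual loops $\gamma_1,\dots,\gamma_4$ around $u=0,z,1,\infty$, issuing from the upper half plane, whose product is $1$. They act with multipliers $t,t^{-1},t,t^{-1}$, where $t=e^{2\pi is}$. Their fixed points $w_1,\dots,w_4$ do not depend on $z$, because the loops vary continuously. For $i\leq3$, the point $w_i$ is the limit of $\int\Theta$ at the corresponding puncture, where the integral converges. Since $p=O(z)$ on $[0,z]$,
\[
 |w_2-w_1|\leq O(z)\int_0^z u^{s-1}(z-u)^{-s}\,du=O(z).
\]
Hence $w_1=w_2$. It follows that $\gamma_1\gamma_2$ acts trivially, and so $w_3=w_4$. On the other hand $\alpha$ has positive coefficients, so $p>0$ on $(z,1)$ and
\[
 |w_3-w_2|=\int_z^1 p\,u^{s-1}(u-z)^{-s}(1-u)^{s-1}\,du>0 .
\]

After an affine change of coordinate we have $w_1=w_2=0$ and $w_3=w_4=1$. Every element of the monodromy group is then of the form $w\mapsto t^kw+m$, with $m$ in the ideal $\mathfrak a=(1-t)$ of the ring $\ZZ[t,t^{-1}]$. Therefore the fixed points of $a$ and $c$ lie in $\mathfrak a$, and those of $b$ and $d$ lie in $1+\mathfrak a$. As $t$ is $-1$ or transcendental, $1\notin\mathfrak a$. So $a$ does not commute with $b$, and $c$ does not commute with $d$.

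The multiplier of $ab$ is $1$ or $t^{\pm2}$. If it equals $1$, then $ab$ is a nontrivial translation. Otherwise it is transcendental. In both cases $(ab)^N\neq1$. Suppose that $abcd=1$ and that $c$ commutes with $(ab)^N$. Then $c$ commutes with $ab$, hence with $d=(abc)^{-1}$, which is false. So both commutators are nontrivial, and commutators in $\Aff$ are translations.
\end{proof}

\section{Persistent singularities outside the Kupka scheme}

In this section we compute the ideals of $\omega=\omega_{1/2}$ along $Z$. We write $\pp=(x,y)$.

\begin{theorem}\label{teoIK}
At a point of $Z$ with $z=z_0\neq0$ small we have
\[
 \JJ=(f_x,f_y)+\pp^4,\qquad \II=\pp,\qquad \KK=(1).
\]
\end{theorem}

\begin{proof}
Let $P=u(u-z)(u-1)$, so that $f=y^4P$. We have $\omega=A\,dx+B\,dy+C\,dz$ with
\[
 A=\tfrac12f_x+gy,\qquad B=\tfrac12f_y-gx,\qquad C=\tfrac12f_z+k .
\]
Here $g=y^4Pp$ and $k$ are forms in $x,y$ of degrees $4$ and $6$, with coefficients depending on $z$.

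Let $J_0=(f_x,f_y)$. For $z\neq0,1$ the cubics $f_x,f_y$ are coprime. Hence $\pp^5=\pp^2J_0$, and $(A,B)=J_0$ by Nakayama's lemma. For each such $z$ the quartics in $J_0$ form a hyperplane in the space of all quartics. Setting $y=1$, this hyperplane is spanned by
\[
 P_u,\qquad uP_u,\qquad 4P-uP_u,\qquad u(4P-uP_u).
\]
For a polynomial $G$ of degree at most $4$ in $u$, with coefficient $G_4$ in $u^4$, put
\[
 \lambda(G)=G_4+\sum_{P(v)=0}\frac{G(v)}{P_u(v)^2}.
\]
The sums $\sum v^j/P_u(v)$ equal $0,0,1$ for $j=0,1,2$. So $\lambda$ vanishes on the four polynomials above, and it is an equation of the hyperplane. Now
\[
 \lambda(P_z)=\frac1{z(1-z)}\neq0,\qquad \lambda(Pp)=\frac{\alpha(z)}2\neq0 .
\]
Therefore each of $f_z$ and $g$ generates the module $(\pp^4+J_0)/J_0\cong\OO/\pp$. The statement for $f_z$ gives $\JJ=J_0+\pp^4$.

The coefficient of $dx\wedge dy$ in $d\omega$ is $B_x-A_y=-6g$, and the other coefficients lie in $\pp^5$. All of them belong to $\JJ$, so $\KK=(1)$. Finally, Lemma \ref{lemI} gives $\II=(J_0:g)=\pp$.
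\end{proof}

\section{Holonomy relations on compact manifolds}

In this section we prove the global restriction on the holonomy, Proposition \ref{propRelation}. We deduce from it a version of Kupka's theorem, and then a statement about loops in leaves, Theorem \ref{teoLoop}.

\begin{lemma}\label{lemCentral}
The centralizer of an element of infinite order of $\mathrm{Diff}(\CC,0)$ is abelian.
\end{lemma}

\begin{proof}
This is classical, see \cite[\S\S4 and 6]{iy}, and it is enough to work with formal series. If the multiplier is not a root of unity, the element is linear in some formal coordinate, and so is its centralizer. Otherwise, some power is the time one flow of a unique nonzero formal vector field $v$ of order at least two. In a suitable coordinate $v=w^{k+1}(1+\nu w^k)^{-1}\partial_w$. The centralizer preserves $v$. The group preserving $v$ is the direct product of the flow of $v$ and the group of rotations of order dividing $k$.
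\end{proof}

For the rest of this section $X$ is a compact complex manifold and $\GG$ is a codimension one foliation on $X$. We fix an open set $V\subseteq X$ such that $Z_V=\Sing(\GG)\cap V$ is a connected submanifold of codimension two. Let $\widetilde V$ be the blow-up of $V$ along $Z_V$, let $\widetilde\GG$ be the induced foliation, and let $D\to Z_V$ be the exceptional divisor, with fibres $D_z\cong\PP^1$.

\begin{definition}
Let $u_1,\dots,u_4$ be disjoint holomorphic sections of $D$, and let
\[
 \Pi_z=\pi_1\big(D_z\setminus\{u_1(z),\dots,u_4(z)\}\big).
\]
A \emph{standard system} is a set of generators $a,b,c,d$ of $\Pi_z$ which are meridians of $u_1,u_3,u_2,u_4$, in this order, and satisfy $abcd=1$. A \emph{twist word} is an element of the form $[a,b]$ or $[(ab)^N,c]$, for some standard system and some $N\geq1$.
\end{definition}

The group $\Pi_z$ is free on $a,b,c$, so twist words are nontrivial.

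\begin{proposition}\label{propRelation}
Suppose that $D$ is invariant, and that $\Sing(\widetilde\GG)$ contains four disjoint sections $u_1,\dots,u_4$ of $D$ whose cross ratio is not constant. Then for a general point $z\in Z_V$ there is a loop in $D_z\setminus\Sing(\widetilde\GG)$ which has trivial holonomy and whose class in $\Pi_z$ is a twist word.
\end{proposition}

\begin{proof}
The idea is to follow the singular set until two of the four points collide, and to use the loop around the collision.

\emph{Step 1: finding a collision.} Let $\overline Z$ be the irreducible component of $\Sing(\GG)$ containing $Z_V$. By embedded resolution of singularities, which does not alter $V$, we may assume that $\overline Z$ is smooth. Blow it up, and let $\overline D\to\overline Z$ be the exceptional divisor. It is invariant, because its open subset $D$ is. Put $\Sigma=\overline D\cap\Sing(\widetilde\GG)$. Then $L=\overline D\setminus\Sigma$ is a leaf.

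Over the complement $Z^\circ$ of a proper analytic subset of $\overline Z$, the set $\Sigma$ is an unramified covering of finite degree $r\geq4$. Take $z\in Z^\circ\cap Z_V$ and number the points of $\Sigma$ over $z$ as $u_1,\dots,u_r$, the first four being the given ones. Let $T$ be the irreducible component through $(u_1,\dots,u_r)$ of the $r$-fold fibre product of $\Sigma$ over $\overline Z$. It is compact. Its part $T^\circ$ over $Z^\circ$ is a connected unramified covering, on which the $r$ points remain distinct.

Over $T^\circ$ we use the fibre coordinate $u$ for which $(u_1,u_3,u_4)=(0,1,\infty)$. The other $u_i$ become meromorphic functions on $T$, and $u_2$ is not constant. On a smooth compact modification of $T$, the function $u_2$ is a nonconstant holomorphic map to $\PP^1$, so it takes the value $\infty$. Hence there is a holomorphic disc $\delta:\Delta\to T$, with $\delta(\Delta^*)\subset T^\circ$, on which $u_2$ has a pole of some order $k\geq1$ at the origin.

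\emph{Step 2: the relation.} Each $u_i(\zeta)$ has a limit in $\PP^1$ as $\zeta\in\Delta^*$ tends to $0$. Remove from $\PP^1$ small open discs with disjoint closures around the distinct limits. Call $Q$ what is left, and call $\Delta_\infty$ the disc around $\infty$. Shrink $\Delta$ so that every $u_i(\zeta)$ stays in its disc. The space
\[
 E=\{(u,\zeta)\in\PP^1\times\Delta^*:\ u\neq u_1(\zeta),\dots,u_r(\zeta)\}
\]
is a bundle over $\Delta^*$, contains $Q\times\Delta^*$, and maps to the leaf $L$. So there is a holonomy representation $\mathrm{hol}:\pi_1(E)\to\mathrm{Diff}(\CC,0)$.

Take a base point $(u_0,\zeta_0)$ with $u_0\in\partial\Delta_\infty$, and let $\tau$ be the class of the circle $\{u_0\}\times\{|\zeta|=|\zeta_0|\}$. It commutes with all loops in $Q\times\{\zeta_0\}$. The fundamental group $F$ of the fibre of $E$ over $\zeta_0$ is a normal subgroup of $\pi_1(E)$. Filling in $u_5,\dots,u_r$ gives a surjection from $F$ onto the group $\Pi$ of the sphere with four punctures.

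Choose a standard system of $\Pi$ in which $a,b$ come from loops $\tilde a,\tilde b$ in $Q$, the product $ab$ is the boundary of $\Delta_\infty$, and $c,d$ lie in $\overline\Delta_\infty$. Let $\tilde c\in F$ be a lift of $c$. When $\zeta$ turns once around $0$, the point $u_2$ turns $k$ times around $u_4$ inside $\Delta_\infty$. The monodromy of the four punctured sphere is thus the $k$-th power of the Dehn twist along $\partial\Delta_\infty$. After replacing $\tau$ by its inverse if necessary, conjugation by $\tau$ induces the automorphism of $\Pi$ given by
\[
 a\mapsto a,\qquad b\mapsto b,\qquad c\mapsto(ab)^k\,c\,(ab)^{-k}.
\]

If $\mathrm{hol}(\tau)$ has infinite order, then $[\tilde a,\tilde b]$ has trivial holonomy by Lemma \ref{lemCentral}, and its image in $\Pi$ is $[a,b]$. If $\mathrm{hol}(\tau)$ has finite order $m$, then $\tau^m\tilde c\,\tau^{-m}\tilde c^{-1}\in F$ has trivial holonomy, and its image in $\Pi$ is $[(ab)^{km},c]$.

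\emph{Step 3: going back.} Join $\delta(\zeta_0)$ to the initial point of $T^\circ$ by a path. Transport along this path is a homeomorphism of the punctured fibres which respects the numbering of the punctures, so it preserves standard systems. It moves loops by free homotopies in $L$, so it preserves triviality of the holonomy. This gives the required loop in $D_z$.
\end{proof}

\begin{corollary}\label{coroKupka}
Suppose that near a point of the compact manifold $X$ the foliation $\GG$ is given by $\omega=A\,dx+B\,dy+\sum C_i\,dz_i$, with $A,B\in\pp^3$ and $C_i\in\pp^4$, where $\pp=(x,y)$. Let $A_3,B_3$ be the cubic parts of $A,B$ in $x,y$. Assume that at this point $A_3$ and $B_3$ are coprime, that $f=xA_3+yB_3$ has four distinct roots, and that the holonomy representation of the exceptional line minus these roots is injective. Then $\GG$ is locally the pull-back of a plane foliation by a submersion, and $\II=\KK$ there.
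\end{corollary}

\begin{proof}
Locally, $D$ is invariant and $D\cap\Sing(\widetilde\GG)$ consists of the four roots of $f$. By Proposition \ref{propRelation} their cross ratio is constant. After a linear change of $x,y$ depending on the $z_i$, and multiplication of $\omega$ by a unit, $f$ does not depend on the $z_i$.

Let $C_{i,4}$ be the quartic part of $C_i$. The form $\omega^0=A_3\,dx+B_3\,dy+\sum C_{i,4}\,dz_i$ is integrable and homogeneous for $R=x\partial_x+y\partial_y$, and $i_R\omega^0=f$. Hence $\omega^0/f$ is closed, which gives
\[
 d_{x,y}\big(C_{i,4}/f\big)=\partial_{z_i}(A_3\,dx+B_3\,dy)/f .
\]
The right side has at most simple poles, so $f$ divides $C_{i,4}$. Then $C_i\in(xA+yB)+\pp^5$. Since $A_3,B_3$ are coprime, $\pp^5\subseteq(A,B)$, and so $\JJ=(A,B)$. There are thus vector fields $\partial_{z_i}+v_i\partial_x+w_i\partial_y$ tangent to $\GG$, and their successive flows give the product structure. The last assertion is Proposition \ref{propCI}.
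\end{proof}

A homeomorphism does not lift to the blow-up. We therefore need a form of Proposition \ref{propRelation} whose hypotheses concern only invariant hypersurfaces and whose conclusion concerns loops in leaves.

\begin{theorem}\label{teoLoop}
Let $H_1,\dots,H_4$ be smooth invariant hypersurfaces of $V$ which meet pairwise transversally, exactly along $Z_V$. Let $H$ be their union, $\widetilde H$ its strict transform, and $u_1,\dots,u_4$ the sections of $D$ that they define. Assume that:
\begin{enumerate}
\item[i)] the cross ratio of $u_1,\dots,u_4$ is not constant;
\item[ii)] at no point of $Z_V$ is there a germ of smooth invariant hypersurface containing $Z_V$ and transverse to all the $H_i$.
\end{enumerate}
Then some leaf of $\GG|_{V\setminus H}$ contains a loop which is freely homotopic, in $\widetilde V\setminus\widetilde H$, to a twist word in a fibre of $D$.
\end{theorem}

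\begin{proof}
First we show that the fibres of $D$ are tangent to $\widetilde\GG$. Otherwise there is a point of $D\setminus\widetilde H$ where $\widetilde\GG$ is regular and transverse to the fibre. In a chart $x=uy$ of the blow-up, the leaf through that point is a graph $u=\psi(y,z)$. The hypersurface $x=y\,\psi(y,z)$ then contradicts ii).

Suppose that $D$ is not invariant. A general fibre, minus finitely many points, lies in a leaf $\Lambda$, and $\Lambda\cap D$ is a proper analytic subset of the connected manifold $\Lambda$. Represent any twist word by a loop in that punctured fibre. A small deformation inside $\Lambda$ moves the loop off $D$ and proves the claim.

Suppose now that $D$ is invariant. Each section $u_i$ is the intersection of two invariant hypersurfaces, so it lies in $\Sing(\widetilde\GG)$. Proposition \ref{propRelation} gives a loop with trivial holonomy which represents a twist word. It lifts to closed loops, arbitrarily close to it, in the nearby leaves. These loops avoid $D$ and $\widetilde H$.
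\end{proof}

\section{The topological obstruction}

In this section we show that the hypotheses of Theorem \ref{teoLoop} hold for any foliation homeomorphic to $\FF_s$, and we obtain the main theorem.

\begin{definition}
Two germs of foliations are \emph{topologically equivalent} if there is a germ of homeomorphism which sends the singular set onto the singular set and leaves onto leaves. No condition on orientations is imposed.
\end{definition}

\begin{lemma}\label{lemRS}
A topological equivalence between codimension one foliations sends invariant analytic hypersurfaces to invariant analytic hypersurfaces.
\end{lemma}

\begin{proof}
A leaf meets a flow box in countably many plaques, so the equivalence and its inverse send small plaques into plaques. Near a regular point, an invariant hypersurface is a single plaque. Hence its image is a closed complex hypersurface outside the singular set. The singular set has codimension at least two, and the Remmert--Stein theorem applies.
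\end{proof}

Let $\GG$ be a foliation on a complex manifold. Let $h:U\to U'$ be a topological equivalence from $\FF_s$ to $\GG$, with $U'$ contained in a chart, and put $o=h(0)$. By Lemma \ref{lemRS} the sets $S_i'=h(S_i)$ are invariant hypersurfaces. After shrinking $U$ they have reduced equations $g_i=0$. The set $Z'=h(Z)=S_3'\cap S_4'$ is analytic of pure dimension $n-2$. Put
\[
 Z''=\{\xi\in Z':\ dg_i\wedge dg_j\neq0\text{ at $\xi$, for all }i\neq j\}.
\]
Near a point of $Z''$ the intersection $S_1'\cap S_2'$ is smooth, so it coincides with $Z'$. In particular $Z''$ does not meet $h(Y)$, and $\Sing(\GG)=Z'$ near $Z''$.

\begin{lemma}\label{lemDense}
The set $Z''$ is dense in $Z'$.
\end{lemma}

\begin{proof}
By the local conic structure of analytic sets, the local fundamental group of the complement of a hypersurface is invariant under homeomorphisms. At points of $h(Z\setminus Y)$ this group is therefore $\ZZ$ for each $S_i'$, and $\ZZ^2$ for each $S_i'\cup S_j'$.

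Near a smooth point of $Z'$, fix a family of parallel planes transverse to $Z'$. A general plane of the family cuts these hypersurfaces in reduced curves. By Whitney stratification and Thom's isotopy lemma, near a general point of $Z'$ each hypersurface is topologically, as an embedded set, the product of its section with $\CC^{n-2}$. So the sections have the same local groups $\ZZ$ and $\ZZ^2$.

A plane curve germ with local group $\ZZ$ is smooth. Two smooth branches with contact of order $k$ have as link the torus link of type $(2,2k)$, whose group is abelian only for $k=1$. Thus the sections are smooth and pairwise transverse, and the point lies in $Z''$.
\end{proof}

A cross ratio is not a topological invariant. The next lemma shows that its degeneration at the origin is.

\begin{lemma}\label{lemCross}
There is a point of $Z''$ near which the cross ratio of the four hypersurfaces $S_i'$ is not constant.
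\end{lemma}

\begin{proof}
At $\xi\in Z''$ the quotient $dg_2/dg_4$ is a coordinate on the projectivized normal space of $Z'$. It takes the values $0$ and $\infty$ at the directions of $S_2'$ and $S_4'$. So the cross ratio may be written as
\[
 \chi(\xi)=r_1(\xi)\,r_3(\xi)\neq0,\qquad r_1=\frac{g_2}{g_4}\Big|_{S_1'},\qquad r_3=\frac{g_4}{g_2}\Big|_{S_3'} .
\]
Since $S_1'\cap S_4'=Z'=S_3'\cap S_2'$, the meromorphic functions $r_1$ and $r_3$ are holomorphic outside $Z'$. They are also holomorphic near $Z''$. By Lemma \ref{lemDense} the analytic set $Z'\setminus Z''$ has codimension at least two in $S_1'$ and in $S_3'$. Hence $r_1$ and $r_3$ are holomorphic on the normalizations of these hypersurfaces. In particular $r_3$ is bounded near $o$.

The germ $(S_1',o)$ is irreducible, because $o$ has arbitrarily small neighbourhoods in which the smooth dense subset $h(S_1\setminus(Z\cup Y))$ is connected. So its normalization has a single point over $o$, and $r_1$ has a limit at $o$. This limit is $0$, because $r_1$ vanishes on $h(Y\setminus Z)$, which accumulates at $o$.

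Take an analytic arc in $Z'$ through $o$ whose other points lie in $Z''$. Along it $\chi$ is nonzero and tends to $0$, so it is not locally constant.
\end{proof}

\begin{theorem}\label{teoMain}
Let $n\geq3$ and let $s$ be admissible. The germ $\FF_s$ on $(\CC^n,0)$ is not topologically equivalent to any germ of a codimension one foliation on a compact complex manifold.
\end{theorem}

\begin{proof}
Suppose that the foliation $\GG$ above is defined on a compact manifold $X$. Let $V\subset U'$ be a small ball around the point given by Lemma \ref{lemCross}, and let $H_i=S_i'\cap V$. Hypothesis i) of Theorem \ref{teoLoop} holds.

To check ii), let $H_5$ be a germ of hypersurface as described there. It meets $H$ only along $Z'$. By Lemma \ref{lemRS}, $h^{-1}(H_5)$ is an invariant hypersurface of $\FF_s$ through a point of $Z\setminus Y$, and it meets $S$ only along $Z$. Its intersection with the $(x,y)$-plane through that point contains a separatrix different from the four lines. This contradicts Proposition \ref{propBasic} iii).

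Theorem \ref{teoLoop} now gives a loop $\gamma$ in a leaf of $\GG|_{V\setminus H}$ which is freely homotopic to a twist word in $\widetilde V\setminus\widetilde H$. Consider the representation
\[
 \rho'=\rho\circ h_*^{-1}:\pi_1(V\setminus H)\longrightarrow\Aff .
\]
At a point of $H_i\setminus Z'$, the map $h^{-1}$ induces an isomorphism between the local fundamental groups of the complements of $H_i$ and $S_i$, both infinite cyclic. So it sends meridians of $H_i$ to meridians of $S_i$.

We claim that $\rho'$ factors through $\pi_1(\widetilde V\setminus\widetilde H)$. This group is the quotient of $\pi_1(V\setminus H)$ by the normal closure of a meridian $m$ of $D$. The divisor $D$ crosses each $\widetilde H_i$ normally, so $m$ commutes with some meridian of $H_1$ and with some meridian of $H_3$. The images of these two meridians do not commute, by Proposition \ref{propMono}. Hence the centralizer of $\rho'(m)$ is not abelian, and $\rho'(m)=1$. This proves the claim.

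The elements of a standard system are meridians of $\widetilde H_1,\widetilde H_3,\widetilde H_2,\widetilde H_4$ with product $1$. By Proposition \ref{propMono}, $\rho'$ sends every twist word to a nontrivial translation. Thus $\rho(h^{-1}\gamma)$ is a nontrivial translation. But $h^{-1}\gamma$ is a loop in a leaf of $\FF_s$, which contradicts \eqref{fixed}.
\end{proof}

An algebraic foliation on a smooth variety extends to a smooth compactification. So $\FF_s$ is not topologically algebraic, whatever the ambient variety and the degree.

\begin{remark}\label{remFinal}
The germs of Theorem \ref{teoIK} are centred at points with $z_0\neq0$. None of them is \emph{analytically} equivalent to a germ of a foliation on a compact manifold. Indeed, a biholomorphism preserves the cross ratio, which is not constant, so Lemmas \ref{lemDense} and \ref{lemCross} are not needed and the proof of Theorem \ref{teoMain} applies directly. Hence no local analytic argument can prove $\sqrt\II=\sqrt\KK$ without a hypothesis on $\JJ$, while our example does not disprove it on projective varieties.

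\medskip
\noindent\textbf{Question:} Let $X$ be a compact complex manifold. Is every codimension two component of the persistent locus of a foliation of codimension one on $X$ contained in its Kupka scheme?
\end{remark}

\begin{thebibliography}{99}

\bibitem{bpr} M.~Bilski, A.~Parusi\'nski and G.~Rond, \emph{Local topological algebraicity of analytic function germs}, J. Algebraic Geom. 26 (2017).

\bibitem{cls} C.~Camacho, A.~Lins Neto and P.~Sad, \emph{Topological invariants and equidesingularization for holomorphic vector fields}, J. Differential Geom. 20 (1984).

\bibitem{cm} G.~Cousin and D.~Moussard, \emph{Finite braid group orbits in $\mathrm{Aff}(\CC)$-character varieties of the punctured sphere}, Int. Math. Res. Not. (2018).

\bibitem{dm} B.~Dubrovin and M.~Mazzocco, \emph{Monodromy of certain Painlev\'e VI transcendents and reflection groups}, Invent. Math. 141 (2000).

\bibitem{gt} Y.~Genzmer and L.~Teyssier, \emph{Existence of non-algebraic singularities of differential equation}, J. Differential Equations 248 (2010).

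\bibitem{iy} Yu.~Ilyashenko and S.~Yakovenko, \emph{Lectures on analytic differential equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.

\bibitem{kupka} I.~Kupka, \emph{The singularities of integrable structurally stable Pfaffian forms}, Proc. Nat. Acad. Sci. U.S.A. 52 (1964).

\bibitem{mm} D.~Mar\'in and J.-F.~Mattei, \emph{Incompressibilit\'e des feuilles de germes de feuilletages holomorphes singuliers}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem{mmq1} C.~Massri, A.~Molinuevo and F.~Quallbrunn, \emph{The Kupka scheme and unfoldings}, Asian J. Math. 22 (2018).

\bibitem{mmq2} C.~Massri, A.~Molinuevo and F.~Quallbrunn, \emph{Foliations with persistent singularities}, J. Pure Appl. Algebra 225 (2021).

\bibitem{mattei} J.-F.~Mattei, \emph{Modules de feuilletages holomorphes singuliers I: \'equisingularit\'e}, Invent. Math. 103 (1991).

\bibitem{mostowski} T.~Mostowski, \emph{Topological equivalence between analytic and algebraic sets}, Bull. Polish Acad. Sci. Math. 32 (1984).

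\bibitem{ramirez} V.~Ram\'irez, \emph{An example of a non-algebraizable singularity of a holomorphic foliation}, Enseign. Math. 62 (2016).

\bibitem{whitney} H.~Whitney, \emph{Local properties of analytic varieties}, in Differential and Combinatorial Topology, Princeton Univ. Press, 1965.

\end{thebibliography}

\end{document}
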